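# Summable Phase Factors in Quantum Signal Processing without a Norm Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide under which smoothness assumptions an even function $f\colon[-1,1]\to[-1,1]$ has an infinite quantum signal processing representation with summable phases, when $|f|$ may attain the value $1$. Let $f\not\equiv\pm1$ be of Hölder class of order $\alpha>1$. Then summable phases exist if and only if $f$ satisfies the Szegő condition, and the tails of the maximal phase sequence are $O(N^{-(\alpha-1)/4})$. Both the threshold $1$ and the exponent are optimal. In particular, a Szegő function with summable Chebyshev coefficients may have no summable phases. This answers a question of Lin, and it shows that the decay relation anticipated by Alexis, Lin, Mnatsakanyan, Thiele, and Wang holds only with a loss. The main ingredient is the optimal Besov regularity of the outer spectral factor of a nonnegative Hölder function with arbitrary zeros.

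## 1 Introduction

### 1.1 Background and statement of the problem

Quantum signal processing [12] encodes a function as an entry of a product of unitary matrices. For $x\in[-1,1]$ and a sequence of *phases* $\Psi=(\psi_k)_{k\ge0}$ in $[-\pi/2,\pi/2]$, put

$$W=\begin{pmatrix}x&i\sqrt{1-x^2}\\ i\sqrt{1-x^2}&x\end{pmatrix},\qquad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},$$

$$U_0=e^{i\psi_0Z},\qquad U_d=e^{i\psi_dZ}\,W\,U_{d-1}\,W\,e^{i\psi_dZ}.$$

Let $u_d(x)$ be the upper left entry of $U_d$. A *target* is a continuous even function $f\colon[-1,1]\to[-1,1]$. We write $f\sim\sum c_kT_{2k}$ for its Chebyshev expansion. A *summable representation* of $f$ is a sequence $\Psi\in\ell^1$ such that $\operatorname{Im}u_d\to f$ uniformly.

A target is called *Szegő* if

$$\mathcal S(f):=-\frac2\pi\int_0^1\log\big(1-f(x)^2\big)\frac{dx}{\sqrt{1-x^2}}<\infty .$$

Extending [3], Alexis, Lin, Mnatsakanyan, Thiele, and Wang [1, Theorem 1] proved that every Szegő target has a unique phase sequence such that $\operatorname{Im}u_d\to f$ in $L^2(dx/\sqrt{1-x^2})$ and

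$$\sum_{k\in\mathbb Z}\log\big(1+\tan^2\psi_{|k|}\big)=\mathcal S(f).\tag{1.1}$$

This is the *maximal* sequence of $f$. It is square summable.

The $\ell^1$ theory is less complete. Dong, Lin, Ni, and Wang [7, Theorems 3 and 4] showed that, if $\sum|c_k|\le0.9$, there is a summable representation with

$$\sum_{k>N}|\psi_k|\le C\sum_{k>N}|c_k|.\tag{1.2}$$

Mnatsakanyan's version [13] of Baxter's theorem gives summability, also with weights, whenever the $c_k$ are summable and $\|f\|_\infty<1$. See [2] for quantitative aspects. The proof divides by a function of modulus $\sqrt{1-f^2}$, so it needs the gap between $\|f\|_\infty$ and $1$. Two questions concern the removal of this gap.

> **(A)** Does the $\ell^1$ theory extend to all targets with $\|f\|_\infty\le1$?
>
> **(B)** Does the relation between the decay of $(c_k)$ and that of $(\psi_k)$ extend to all Szegő targets?

Question (A) is stated as open in Lin's survey [11, Section 5.1]. A positive answer to (B) is anticipated in [1, Section 1.4].

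### 1.2 The main results

Throughout, $m\ge0$ is an integer, $0<\beta\le1$, and $\alpha:=m+\beta$. Thus $\alpha=1$ corresponds to Lipschitz functions. Function spaces are defined in Section 2.

**Theorem 1.1.** *Let $\alpha>1$, and let $f\in C^{m,\beta}([-1,1])$ be a target other than the constants $\pm1$. Then $f$ has a summable representation if and only if it is Szegő. In that case the maximal sequence is such a representation, and*

$$\sum_{k>N}|\psi_k|=O\big(N^{-(\alpha-1)/4}\big).\tag{1.3}$$

*In particular, the maximal sequence of a $C^\infty$ Szegő target decays faster than every power.*

Apart from the Szegő condition, nothing is assumed about the set $\{|f|=1\}$. It may be uncountable, and $1-f^2$ may vanish there to infinite order. The theorem is optimal in the following sense.

**Theorem 1.2.**

1. *There is a Szegő target which belongs to $C^{0,\beta}([-1,1])$ for every $\beta<1$ and has no summable representation, maximal or not.*
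2. *There is a Lipschitz Szegő target whose maximal sequence is not summable.*
3. *For every $\alpha>1$ there are a Szegő target in $C^{m,\beta}([-1,1])$ and $c>0$ such that the maximal sequence satisfies, for infinitely many $N$,*
$$\sum_{k>N}|\psi_k|\ge c\,N^{-(\alpha-1)/4}(\log N)^{-(\alpha+1)/4}.$$

**Remark 1.3.** For $f\in C^{m,\beta}$ with $\alpha>1/2$, Bernstein's theorem gives $\sum_{k>N}|c_k|=O(N^{1/2-\alpha})$. So the answer to (A) is negative, even for Szegő targets with summable Chebyshev coefficients. It becomes positive for Szegő targets above the Hölder exponent $1$. As for (B), the estimate (1.2) fails for maximal sequences at every finite level of smoothness. It must be replaced by (1.3), and rapid decay is still preserved.

One borderline case is left open.

**Question 1.4.** Does every Lipschitz Szegő target have some summable representation, not necessarily the maximal one?

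### 1.3 Spectral factors

Let $w\ge0$ be continuous and $2\pi$-periodic with $\log w\in L^1$. Its *spectral factor* $F_w$ is the outer function on the unit disc with $F_w(0)>0$ and $|F_w(e^{it})|^2=w(t)$ almost everywhere. Theorem 1.1 rests on the following result.

**Theorem 1.5.** *Let $0\le w\in C^{m,\beta}(\mathbb T)$ with $\log w\in L^1$. Let $1\le p\le\infty$ and $\alpha p>2$. Then*

$$F_w\in B^{\sigma}_{p,\infty},\qquad \sigma=\frac\alpha4+\frac1{2p}.$$

*If $\|w\|_{C^{m,\beta}}\le1$, the norm of $F_w$ is at most $C(\alpha,p)\,(1+\|\log w\|_{L^1})^\sigma$. The exponent $\sigma$ cannot be increased.*

**Corollary 1.6.** *Let $w$ be as in Theorem 1.5 with $\alpha>1$. Then the Taylor coefficients of $F_w$ satisfy $\sum_{n>N}|\widehat F_w(n)|=O(N^{-(\alpha-1)/4})$. For Lipschitz $w$ they need not be summable.*

The closest earlier result is the theorem of Havin and Shamoyan [10], also attributed to Carleson and Jacobs: an outer function is half as smooth as its modulus. Shirokov extended it to all orders [16]. For Besov spaces see Shirokov [17] and Dyakonov [8].

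Our hypothesis concerns the square of the modulus, and $\sqrt w$ need not be $C^1$ even if $w$ is smooth. For $p=\infty$ the exponent $\alpha/4$ is the one those results suggest, and for $\alpha<2$ it follows from [10]. The additional gain $1/(2p)$ lowers the threshold for summability from $\alpha=2$ to the optimal value $\alpha=1$.

### 1.4 A related problem

Complex targets are represented by the $SU(2)$ nonlinear Fourier transform [19]. For a complex sequence $\gamma\in\ell^1(\mathbb Z)$ and $|z|=1$, this is the product, ordered by increasing $k$,

$$\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix}=\prod_{k\in\mathbb Z}\frac1{\sqrt{1+|\gamma_k|^2}}\begin{pmatrix}1&\gamma_kz^k\\-\bar\gamma_kz^{-k}&1\end{pmatrix}.\tag{1.4}$$

The entry $b$ plays the role of the target. Theorem 1.1 has no analogue for complex $b$, and Theorem 1.5 has none for matrices. We write $G^s$ for the Gevrey class of index $s$.

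**Theorem 1.7.**

1. *For every $s>2$ there is a complex $b\in G^s(\mathbb T)$ with $|b|\le1$ and $\log(1-|b|^2)\in L^1$ which does not arise from any $\gamma\in\ell^1(\mathbb Z)$ by (1.4).*
2. *For every $s>2$ there is a positive semidefinite $2\times2$ matrix function $S\in G^s(\mathbb T)$ with $\log\det S\in L^1$ which is not of the form $F^*F$ for any matrix $F$ over the disc algebra.*
3. *If $1<s\le2$, every positive semidefinite matrix function $S\in G^s(\mathbb T)$ with $\log\det S\in L^1$ has such a factorization, with $F\in G^s(\mathbb T)$.*

### 1.5 Elements of the proof

For Theorem 1.5 we attach to each point the largest of the radicals $|w^{(j)}|^{1/(\alpha-j)}$. On intervals shorter than this length, $w$ is close, after normalization, to a compact family of nonzero polynomials. Lengths of this kind appear in the work of Fefferman–Phong and Bony on sums of squares, see [5]. Normalization by a dominant radical on adapted intervals, followed by compactness, is used by Parusiński and Rainer [14] for lifting over invariants.

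This gives a lower bound for $|F_w|$ up to a distance from the circle which is determined by a weighted mean of $|\log w|$. In that region we reflect $F_w$ across the circle by Dyn'kin's pseudoanalytic extension [9]. Elsewhere Cauchy's estimate suffices. The gain $1/(2p)$ comes from integrating the weighted mean.

For Theorem 1.1 we use the symmetry of $U_d$ to build one half of the matrix product from the spectral factors of $1+f$ and $1-f$. The phases are then obtained by standard means, namely layer stripping [3, 19] and Baxter's telescoping argument [4, 13].

## 2 Function spaces

We identify functions on $\mathbb T$ with $2\pi$-periodic functions of $t$, where $z=e^{it}$. Likewise, functions on the disc are identified with periodic functions of $\zeta=t+iy$, $y>0$, where $z=e^{i\zeta}$. Then $F=F_w$ satisfies

$$\log|F(t+iy)|^2=\int_{\mathbb R}P_y(s)\log w(t+s)\,ds,\qquad P_y(s)=\frac{y}{\pi(s^2+y^2)}.\tag{2.1}$$

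### 2.1 Hölder, Besov, and Gevrey classes

The norm of $C^{m,\beta}$ is the maximum of $\|w^{(j)}\|_\infty$, $0\le j\le m$, and the $\beta$-Hölder constant of $w^{(m)}$. A bounded holomorphic function $F$ belongs to $B^\sigma_{p,\infty}$ if

$$\|F\|_{L^p(\mathbb T)}+\sup_{0<y\le1}y^{k-\sigma}\big\|F^{(k)}(\cdot+iy)\big\|_{L^p(0,2\pi)}<\infty$$

for an integer $k>\sigma$. Different $k$ give equivalent norms. The class $G^s$ is defined by the bounds $\|h^{(k)}\|_\infty\le C^{k+1}k!^s$.

### 2.2 The Wiener algebra

Let $\mathcal A$ be the algebra of functions with $\|h\|_{\mathcal A}=\sum|\hat h(n)|<\infty$. Let $\mathcal A^+$ be the subalgebra of functions without negative frequencies. Its maximal ideal space is the closed disc. For real $N>0$ put

$$\tau_N(h):=\sum_{|n|>N}|\hat h(n)|.$$

For $\kappa>0$ let $\mathcal A_\kappa$ consist of the $h\in\mathcal A$ with $\sup_NN^\kappa\tau_N(h)<\infty$. We have

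$$\tau_N(gh)\le\|g\|_{\mathcal A}\tau_{N/2}(h)+\|h\|_{\mathcal A}\tau_{N/2}(g),\qquad \tau_N(h^q)\le q\|h\|_{\mathcal A}^{q-1}\tau_{N/q}(h).$$

Hence $\mathcal A_\kappa$ is an algebra, and $(1-h)^{-1}\in\mathcal A_\kappa$ whenever $h\in\mathcal A_\kappa$ and $\|h\|_{\mathcal A}<1$.

## 3 Estimates on adapted intervals

### 3.1 The local setup

In Sections 3 and 4 we assume that $w\ge0$, $\|w\|_{C^{m,\beta}}\le1$, and $\log w\in L^1$. We put

$$F=F_w,\qquad\lambda=1+|\log w|,\qquad L=\int_0^{2\pi}\lambda .$$

Constants depend only on $\alpha$, and later on $k$ and $p$. Define

$$\rho(t):=\max_{0\le j\le m}|w^{(j)}(t)|^{1/(\alpha-j)}\le1.$$

Then $w\le\rho^\alpha$, so $\rho>0$ almost everywhere. Let $Q_t(s)$ be the Taylor polynomial of degree $m$ of $s\mapsto w(t+s)$. Then

$$|w^{(j)}(t+s)-Q_t^{(j)}(s)|\le|s|^{\alpha-j},\qquad 0\le j\le m.\tag{3.1}$$

It follows that $|w^{(j)}(t+s)|\le C(\rho(t)+|s|)^{\alpha-j}$. Thus, for some $C_0\ge1$,

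$$\rho(t+s)\le C_0\big(\rho(t)+|s|\big).\tag{3.2}$$

Since $\rho(t)+|s|\le(\rho(t)+y)(1+|s|/y)$, formula (2.1) gives

$$|F(t+iy)|\le C\big(\rho(t)+y\big)^{\alpha/2}.\tag{3.3}$$

At points with $\rho(t)>0$ we introduce

$$M(t,\ell):=\sum_{j=0}^m|w^{(j)}(t)|\,\ell^j,\qquad \mu(t):=\int_{\mathbb R}\frac{\lambda(t+s)}{(\rho(t)+|s|)^2}\,ds .$$

We have

$$\big(\rho(t)/\ell\big)^\beta\ell^\alpha\le M(t,\ell)\le(m+1)\rho(t)^\alpha,\qquad0<\ell\le\rho(t),\tag{3.4}$$

where the lower bound comes from the index at which the maximum defining $\rho(t)$ is attained. Since $\lambda\ge1$ is periodic,

$$2/\rho(t)\le\mu(t)\le CL/\rho(t)^2.\tag{3.5}$$

If $|\xi-t|\le\rho(t)/(2C_0)$, then (3.2) implies

$$\rho(t)/(2C_0)\le\rho(\xi)\le2C_0\rho(t),\qquad\mu(\xi)\le C\mu(t).\tag{3.6}$$

For the last inequality, use $\rho(t)+|s-t|\le4C_0(\rho(\xi)+|s-\xi|)$.

### 3.2 A lower bound for the spectral factor

**Lemma 3.1.** *There is $c_0\in(0,1)$ such that, for $0<\ell\le c_0\rho(t)$,*

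$$\int_{-\ell}^{\ell}\log^+\frac{M(t,\ell)}{w(t+s)}\,ds\le C\ell .$$

*Proof.* Let $\mathcal K$ be the compact set of real polynomials $Q$ of degree at most $m$ with $\sum_j|Q^{(j)}(0)|=1$. No $Q\in\mathcal K$ vanishes at a point together with all its derivatives. By compactness there are $c>0$ and a finite partition of $[-1,1]$ into intervals with the following property: for each $Q\in\mathcal K$ and each of these intervals, some $j\le m$ satisfies $|Q^{(j)}|\ge2c$ on the whole interval.

Put $g(s)=w(t+\ell s)/M(t,\ell)$ and $Q(s)=Q_t(\ell s)/M(t,\ell)$. Then $Q\in\mathcal K$. By (3.1) and (3.4), $|g^{(j)}-Q^{(j)}|\le c_0^\beta$ on $[-1,1]$ for all $j\le m$. Choose $c_0$ with $c_0^\beta\le c$. Then on each interval of the partition we have $|g^{(j)}|\ge c$ for some $j$.

If $j=0$, then $g\ge c$ there. If $j\ge1$, the standard sublevel estimate (see [6, Section 2]) says that the subset where $g\le\varepsilon$ has measure at most $C(\varepsilon/c)^{1/j}$. Hence $\int_{-1}^1\log^+(1/g)\le C$. ∎

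**Lemma 3.2.** *If $\rho(t)>0$ and $0<y\le c_0/\mu(t)$, then*

$$|F(t+iy)|^2\ge c\,M(t,y)\ge c\,y^\alpha .$$

*Proof.* Put $\ell_0=c_0\rho(t)$. By (3.5), $y\le\ell_0$, and the second inequality follows from (3.4). Let $\nu(s)=\log^+(M(t,y)/w(t+s))$. By (2.1), it suffices to show that $\int P_y\nu\le C$.

Since $M(t,\ell)$ increases with $\ell$, Lemma 3.1 gives $\int_{-\ell}^\ell\nu\le C\ell$ for $y\le\ell\le\ell_0$. A dyadic decomposition yields

$$\int_{|s|\le\ell_0}P_y\nu\le C\sum_{i\ge0}\frac{2^iy}{4^iy}\le C.$$

For $|s|>\ell_0$ we have $P_y(s)\le Cy(\rho(t)+|s|)^{-2}$. Moreover $\nu(s)\le C\lambda(t+s)$, because $M(t,y)\le m+1$. So this range contributes at most $Cy\mu(t)\le C$. ∎

## 4 Proof of the estimates in Theorem 1.5 and Corollary 1.6

The optimality assertions are proved in Section 6.

### Step 1: Extension of the weight

Fix a complex function $\varphi\in C_c^\infty((-1,1))$ with $\int s^j\varphi(s)\,ds=i^j$ for $0\le j\le m$. Define

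$$\tilde w(\xi+i\eta):=\int w(\xi+\eta s)\varphi(s)\,ds .$$

This function is continuous, smooth for $\eta\ne0$, and equal to $w$ on $\mathbb R$. The same formula sends a polynomial of degree at most $m$ to its holomorphic extension. Subtract from $w$ its Taylor polynomial at a given point $\xi$, and let derivatives fall on the kernel. Then (3.1) and (3.4) give

$$|\tilde w(\xi+i\eta)|\le CM(\xi,|\eta|),\qquad|\bar\partial\tilde w(\xi+i\eta)|\le C|\eta|^{\alpha-1},\qquad0<|\eta|\le\rho(\xi).\tag{4.1}$$

### Step 2: A pointwise bound

**Proposition 4.1.** *Let $k>\alpha/2$ be an integer. If $\rho(t)>0$ and $y>0$, then*

$$y^k|F^{(k)}(t+iy)|\le C\Big(y^{\alpha/2}+\rho(t)^{\alpha/2}\min\{1,y\mu(t)\}^k\Big).$$

*Proof.* Put $r=c_1/\mu(t)$. By (3.5) and (3.6) we can fix $c_1>0$ so small that $r\le\rho(t)/(2C_0)$ and that $r\le c_0/\mu(\xi)$ whenever $|\xi-t|\le r$.

Suppose that $y\ge r/4$. By (3.2) and (3.3), $|F|\le C(\rho(t)+y)^{\alpha/2}$ on the disc of radius $y/2$ about $t+iy$. Since $y\mu(t)\ge c_1/4$, Cauchy's estimate gives the claim.

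Now let $y<r/4$. On the square $\Omega=\{\xi+i\eta:|\xi-t|<r,\ |\eta|<r\}$ define

$$\Phi(\zeta)=\begin{cases}F(\zeta),&\eta>0,\\[2pt] \tilde w(\zeta)\big/\overline{F(\bar\zeta)},&\eta<0.\end{cases}$$

The denominator is holomorphic in $\zeta$, and Lemma 3.2 applies to it. For $\eta<0$ we therefore obtain from (4.1)

$$|\Phi|\le CM(\xi,|\eta|)^{1/2}\le C\rho(t)^{\alpha/2},\qquad|\bar\partial\Phi|\le C|\eta|^{\alpha/2-1}.$$

For $\eta>0$ we have $\bar\partial\Phi=0$ and, by (3.3), $|\Phi|\le C\rho(t)^{\alpha/2}$.

The vertical limits of $\Phi$ from above and below agree almost everywhere, because $w=F\bar F$. Apply Green's formula on $\{|\eta|>\varepsilon\}$ and let $\varepsilon\to0$. Since $\Phi$ is bounded, the boundary terms cancel in the limit. So the distributional derivative $\bar\partial\Phi$ on $\Omega$ is the integrable function just estimated.

Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ on the concentric square of half the size, with $0\le\chi\le1$ and $|\nabla\chi|\le C/r$. The function $\bar\partial(\chi\Phi)$ vanishes near $t+iy$, and this point has distance at least $r/4$ from the support of $\nabla\chi$. Differentiating the Cauchy–Pompeiu formula for $\chi\Phi$, we get

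$$|F^{(k)}(t+iy)|\le C\frac{\rho(t)^{\alpha/2}}{r^{k}}+C\int_0^\infty\!\!\int_{\mathbb R}\frac{\eta^{\alpha/2-1}\,d\xi\,d\eta}{(|\xi|+\eta+y)^{k+1}}\le C\rho(t)^{\alpha/2}\mu(t)^k+Cy^{\alpha/2-k}.\qquad∎$$

### Step 3: Integration

Since $\alpha p>2$, we have $\sigma<\alpha/2<k$. In particular $y^{\alpha/2}\le y^\sigma$ for $y\le1$. It remains to estimate the second term in Proposition 4.1.

If $p=\infty$, then by (3.5) this term is at most

$$\rho^{\alpha/2}\min\{1,CLy/\rho^2\}^k\le C(Ly)^{\alpha/4}.$$

Let $p<\infty$ and $q=\alpha p/2>1$. For dyadic $\delta\le1$ put $E_\delta=\{t\in[0,2\pi]:\delta/2<\rho(t)\le\delta\}$. By Fubini's theorem,

$$\int_{E_\delta}\mu\le\int_{\mathbb R}\frac{L\,ds}{(\delta/2+|s|)^2}=\frac{4L}\delta .$$

We use this for one of the factors $\min\{1,y\mu\}$, and (3.5) for the others:

$$\int_0^{2\pi}\rho^q\min\{1,y\mu\}^{kp}\,dt\le CLy\sum_\delta\delta^{q-1}\min\Big\{1,\frac{Ly}{\delta^2}\Big\}^{kp-1}.$$

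Since $0<q-1<2(kp-1)$, the terms decrease geometrically on both sides of $\delta=(Ly)^{1/2}$. The right-hand side is thus at most $C(Ly)^{(q+1)/2}=C(Ly)^{\sigma p}$. This proves the estimate in Theorem 1.5. A general $w$ is reduced to the normalized case by scaling.

For Corollary 1.6 take $p=2$, so that $\sigma=(\alpha+1)/4$. Parseval's identity at $y=1/N$ gives $\sum_{N<n\le2N}|\widehat F(n)|^2=O(N^{-2\sigma})$. By the Cauchy–Schwarz inequality and dyadic summation,

$$\tau_N(F)=O\big(N^{1/2-\sigma}\big)=O\big(N^{-(\alpha-1)/4}\big).\qquad∎$$

## 5 Proof of Theorem 1.1

In this section we use the disc variable $z$. To a target $f$ we associate the even periodic function $b(t)=f(\cos(t/2))$. Then $\mathcal S(f)$ is the mean of $-\log(1-b^2)$.

### Step 1: One half of the product

Let $R(\varphi)=\begin{pmatrix}\cos\varphi&-\sin\varphi\\ \sin\varphi&\cos\varphi\end{pmatrix}$ and $D=\operatorname{diag}(1,z)$. Given $\Psi$, define real polynomials of degree at most $d$ by

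$$\binom{A^{[d]}}{B^{[d]}}=R(\psi_0/2)\,DR(\psi_1)\cdots DR(\psi_d)\binom10 .\tag{5.1}$$

**Lemma 5.1.** *We have $1\pm\operatorname{Im}u_d(\cos(t/2))=|A^{[d]}\pm B^{[d]}|^2(e^{it})$.*

*Proof.* Since $W$ is symmetric, $U_d=V^TV$, where $V=e^{i\psi_0Z/2}We^{i\psi_1Z}\cdots We^{i\psi_dZ}$. Let $x=\cos\theta$ with $\theta\in[0,\pi]$, and let $z=e^{-2i\theta}$. With $H=2^{-1/2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}$ and $J=\operatorname{diag}(1,i)$ we have

$$HWH=e^{i\theta}D,\qquad He^{i\psi Z}H=JR(\psi)J^{-1}.$$

Write $A,B$ for $A^{[d]}(z),B^{[d]}(z)$. The first column of $HVH$ is $e^{id\theta}(A,iB)^T$. Since $HVH\in SU(2)$, the second column is $e^{-id\theta}(i\bar B,\bar A)^T$, and $|A|^2+|B|^2=1$.

Let $v$ be the sum of the two columns divided by $\sqrt2$. It is the first column of $HV$, so

$$u_d=v^Tv=\operatorname{Re}\big(e^{2id\theta}(A^2-B^2)\big)+2i\operatorname{Re}(A\bar B).$$

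The claim follows, because the moduli of real polynomials are invariant under $z\mapsto\bar z$. ∎

**Lemma 5.2.** *Let $\Psi\in\ell^1$. Then $A^{[d]},B^{[d]}$ converge in $\mathcal A^+$ to functions $A,B$, and $\Psi$ is a summable representation of the target determined by $1\pm b=|A\pm B|^2$. Moreover*

$$\tau_N(A\pm B)\le C_\Psi\sum_{k>N}|\psi_k|.\tag{5.2}$$

*If this target is Szegő, then $\Psi$ is maximal if and only if $A+B$ and $A-B$ are outer.*

*Proof.* On $\mathcal A\times\mathcal A$ with the sum norm, $D$ is an isometry fixing $e_1=(1,0)^T$. Also $\|R(\varphi)\|\le1+|\varphi|$ and $\|R(\varphi)e_1-e_1\|\le2|\varphi|$. So the vectors (5.1) for $d-1$ and $d$ differ by at most $C_\Psi|\psi_d|$. This gives convergence and (5.2), and Lemma 5.1 identifies the target.

Setting $z=0$ in (5.1), we find $(A^2-B^2)(0)=\prod_{k\in\mathbb Z}\cos\psi_{|k|}$. On $\mathbb T$ we have $|A^2-B^2|^2=1-b^2$. Hence (1.1) says that $\log|(A^2-B^2)(0)|$ is the mean of $\log|A^2-B^2|$. This means that $A^2-B^2$ is outer, or equivalently that both of its factors $A\pm B$ are outer. ∎

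### Step 2: Recovering the phases

We need the following form of Baxter's theorem on the half-line, and we include its proof.

**Lemma 5.3.** *Let $A,B\in\mathcal A^+\cap\mathcal A_\kappa$ have real coefficients and no common zero in the closed disc. Assume that $A(0)>0$ and $|A|^2+|B|^2=1$ on $\mathbb T$. Then there are $\varphi_n\in(-\pi/2,\pi/2)$ with $\tan\varphi_0=B(0)/A(0)$ and $\sum_{n>N}|\varphi_n|=O(N^{-\kappa})$ such that, uniformly on $\mathbb T$,*

$$\binom AB=\lim_{d\to\infty}R(\varphi_0)DR(\varphi_1)\cdots DR(\varphi_d)\binom10 .$$

*Proof.* Starting from $(A_0,B_0)=(A,B)$, put $\gamma_n=\tan\varphi_n=B_n(0)/A_n(0)$ and

$$A_{n+1}=\cos\varphi_n\,(A_n+\gamma_nB_n),\qquad zB_{n+1}=\cos\varphi_n\,(B_n-\gamma_nA_n).\tag{5.3}$$

These functions lie in $\mathcal A^+$, have real coefficients, and satisfy $|A_n|^2+|B_n|^2=1$ on $\mathbb T$. We have $A_{n+1}(0)=A_n(0)/\cos\varphi_n$, so $A(0)\le A_n(0)\le1$. Define

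$$\varepsilon_n:=\frac{\|A_n-A_n(0)\|_{\mathcal A}+\|B_n\|_{\mathcal A}}{A_n(0)} .$$

We claim that $\varepsilon_n=O(n^{-\kappa})$. Since $A$ and $B$ have no common zero, there are polynomials $X',Y'$ with $\|1-X'A-Y'B\|_{\mathcal A}<1$. By Section 2.2 there are then $X,Y\in\mathcal A^+\cap\mathcal A_\kappa$ with $XA+YB=1$. On $\mathbb T$ put

$$\omega=Y\bar A-X\bar B\in\mathcal A_\kappa,\qquad X_n=\bar A_n-z^n\omega B_n,\qquad Y_n=\bar B_n+z^n\omega A_n .$$

Then $X_0=X$ and $Y_0=Y$, and (5.3) gives

$$X_{n+1}=\cos\varphi_n\,(X_n+\gamma_nY_n),\qquad Y_{n+1}=z\cos\varphi_n\,(Y_n-\gamma_nX_n).$$

Thus, for $n\ge1$, the function $X_n$ has no negative frequencies and $Y_n$ has only positive frequencies. Comparing with their definitions, we obtain for $n\ge2$

$$\|A_n-A_n(0)\|_{\mathcal A}\le\tau_{n-1}(\omega)\|B_n\|_{\mathcal A},\qquad\|B_n\|_{\mathcal A}\le\tau_{n-1}(\omega)\|A_n\|_{\mathcal A}.$$

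As soon as $\tau_{n-1}(\omega)\le1/2$, it follows that $\|A_n\|_{\mathcal A}\le4/3$ and $\varepsilon_n\le2\tau_{n-1}(\omega)/A(0)$. This proves the claim.

Next let $g=A_n/A_n(0)-1$ and $h=B_n/A_n(0)-\gamma_n$, so that $\|g\|_{\mathcal A}+\|h\|_{\mathcal A}=\varepsilon_n-|\gamma_n|$. By (5.3),

$$\varepsilon_{n+1}=\frac{\|g+\gamma_nh\|_{\mathcal A}+\|h-\gamma_ng\|_{\mathcal A}}{1+\gamma_n^2}\le(1+|\gamma_n|)(\varepsilon_n-|\gamma_n|)\le\varepsilon_n-|\gamma_n|(1-\varepsilon_n).$$

For large $N$, summation gives $\sum_{n\ge N}|\gamma_n|\le2\varepsilon_N=O(N^{-\kappa})$.

Finally, (5.3) says that $(A_n,B_n)^T=R(\varphi_n)D\,(A_{n+1},B_{n+1})^T$. These matrices are unitary on $\mathbb T$. Since $\varepsilon_n\to0$ and $|A_n|^2+|B_n|^2=1$, we have $(A_n,B_n)\to(1,0)$ uniformly. The product formula follows. ∎

### Step 3: End of the proof

Suppose that $f$ has a summable representation. By Lemma 5.2, $1\pm b=|A\pm B|^2$ with $A\pm B$ bounded and holomorphic. Neither function vanishes identically, because $f\not\equiv\pm1$. Hence $\log(1\pm b)\in L^1$, and $f$ is Szegő.

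Conversely, let $f\in C^{m,\beta}$ be Szegő, with $\alpha>1$. Then $1\pm b\in C^{m,\beta}(\mathbb T)$ have integrable logarithms. By Corollary 1.6, their spectral factors $F_\pm$ belong to $\mathcal A_\kappa$ with $\kappa=(\alpha-1)/4$. They have real coefficients, because $b$ is even. Put

$$A=\tfrac12(F_++F_-),\qquad B=\tfrac12(F_+-F_-).$$

Then $|A|^2+|B|^2=1$ on $\mathbb T$, and $A+B=F_+$ has no zero in the open disc. Also $A(0)>|B(0)|$. So Lemma 5.3 applies, and $|\varphi_0|<\pi/4$.

Set $\psi_0=2\varphi_0$ and $\psi_k=\varphi_k$ for $k\ge1$. This sequence satisfies (1.3). By Lemma 5.2 it represents $f$ and is maximal. ∎

## 6 Optimality

Fix an even function $w_0\in C^\infty(\mathbb T)$ which satisfies $0<w_0\le1$ for $0<|t|\le\pi$, is constant near $\pm\pi$, and near $0$ is given by

$$w_0(t)=\exp\Big(-\frac1{|t|\log^2|t|}\Big).$$

It is flat at $0$, and $\log w_0\in L^1$. Each weight $w$ below is even, takes values in $[0,3/2]$, and agrees with $w_0$ near $\pm\pi$. It defines the target

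$$f(x)=1-w(2\arcsin x),\qquad\text{for which}\quad1-b(t)=w(t-\pi).\tag{6.1}$$

This target has the same Hölder regularity as $w$, and it is Szegő if $\log w\in L^1$.

### 6.1 An oscillating spectral factor

Let $\chi\in C_c^\infty((1,3/2))$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[1.1,1.4]$. With $\chi_j(t)=\chi(2^j|t|)$ put

$$w=\Big(1-\sum_{j\ge1}\chi_j\Big)w_0+\sum_{j\ge1}2^{-j\alpha}\chi_j\qquad\text{on }[-\pi,\pi].$$

The first term is smooth, since $w_0$ is flat. The second is in $C^{m,\beta}$, since its summands have disjoint supports and bounded norms. Near $0$ we have $w\ge w_0$, with equality where $3/2\le2^j|t|\le2$ for some $j$. In particular $\log w\in L^1$.

Let $F=F_w$ and $G=\log F$, as functions of $\zeta$. For large $j$ put

$$\delta=2^{-j},\qquad\Lambda=\frac1{j\delta},\qquad I=[1.2\,\delta,\,1.3\,\delta].$$

**Lemma 6.1.** *The function $G$ extends holomorphically across $I$, and $F=\delta^{\alpha/2}e^{i\vartheta}$ on $I$ with $\vartheta$ real. For $t\in I$, $0\le y\le\delta$, and $k\ge1$,*

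$$|G^{(k)}(t+iy)|\le C_k\Lambda\delta^{-k},\qquad\vartheta'(t)\ge c\Lambda\delta^{-1},\qquad|\vartheta''(t)|\ge c\Lambda\delta^{-2}.$$

*Proof.* Let $\nu=\log(\delta^\alpha/w)$. By (2.1), and since $(s-\zeta)^{-k-1}$ has integral zero,

$$G^{(k)}(\zeta)=\frac{i\,k!}{2\pi}\int_{\mathbb R}\frac{\nu(s)\,ds}{(s-\zeta)^{k+1}} .$$

The function $\nu$ vanishes on $[1.1\delta,1.4\delta]$, which gives the first assertion.

Write $\nu=\nu_1+\nu_2$, where $\nu_1=|\log w|$ on $[-\delta/2,\delta/2]$ and $\nu_1=0$ elsewhere. The mass of $\nu_1$ is comparable to $\sum_{i>j}i^{-2}$, hence to $1/j$. Its contribution to the integral is therefore $O(\Lambda\delta^{-k})$. For $\zeta\in I$ this contribution has sign $(-1)^{k+1}$ and modulus at least $c_k\Lambda\delta^{-k}$.

On $[-\pi,\pi]$ we have $|\nu_2|\le C/(j^2\delta)$, which contributes $O(\Lambda\delta^{-k}/j)$. The range $|s|>\pi$ contributes $O(j)$. ∎

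**The Besov exponent.** Take $y=\delta/\Lambda=j\delta^2$. For $t\in I$, Lemma 6.1 gives $|F(t+iy)|\ge c\delta^{\alpha/2}$ and $|G'(t+iy)|\ge c/y$. At these points we also have $F^{(k)}=F\cdot\big((G')^k+O(\Lambda^{k-1}\delta^{-k})\big)$. Hence, for large $j$,

$$y^k\|F^{(k)}(\cdot+iy)\|_{L^p}\ge c\,\delta^{\alpha/2+1/p}=c\,(y/j)^\sigma .$$

So $F\notin B^{\sigma'}_{p,\infty}$ for $\sigma'>\sigma$. This completes the proof of Theorem 1.5.

**The Taylor coefficients.** Fix a nonzero function $0\le\varphi\in C_c^\infty((1.2,1.3))$ and put $g(t)=\varphi(t/\delta)e^{i\vartheta(t)}$. By Parseval's identity,

$$\sum_{n\ge0}\widehat F(n)\,\overline{\hat g(n)}=c\,\delta^{\alpha/2+1}.\tag{6.2}$$

Van der Corput's second derivative estimate [18, Chapter VIII, Section 1] gives

$$|\hat g(n)|\le C\big(\min_I|\vartheta''|\big)^{-1/2}\le C\delta\Lambda^{-1/2}\qquad\text{for all }n.$$

Let $K_j=[c\,4^j/j,\ C\,4^j/j]$ with $c$ small and $C$ large. For $n\ge0$ outside $K_j$ we have $\delta|\vartheta'-n|\ge c'(\Lambda+\delta n)$ on $I$. Repeated integration by parts gives $|\hat g(n)|\le C_q\delta(\Lambda+\delta n)^{-q}$ for every $q$. Since $|\widehat F(n)|\le1$, these $n$ contribute $O(\Lambda^{1-q})$ to (6.2), which is negligible for large $q$. Therefore

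$$\sum_{n\in K_j}|\widehat F(n)|\ge c\,\delta^{\alpha/2}\Lambda^{1/2}=c\,2^{-j(\alpha-1)/2}j^{-1/2}.\tag{6.3}$$

The intervals $K_j$ have bounded overlap. For $\alpha=1$ we conclude that $F\notin\mathcal A$, which completes the proof of Corollary 1.6. For $\alpha>1$, take $N$ to be the largest integer to the left of $K_j$. Then (6.3) gives

$$\tau_N(F)\ge c\,N^{-(\alpha-1)/4}(\log N)^{-(\alpha+1)/4}.$$

**Proof of Theorem 1.2(2) and (3).** Consider the target (6.1). If its maximal sequence is summable, then by Lemma 5.2 the function $A-B\in\mathcal A^+$ is outer with squared modulus $w(t-\pi)$. So it equals $F_w(-z)$ up to a unimodular constant. For $\alpha=1$ this is impossible. For $\alpha>1$ the maximal sequence is summable by Theorem 1.1, and (5.2) gives the lower bound. ∎

### 6.2 Proof of Theorem 1.2(1)

By Lemma 5.2 and (6.1), it suffices to construct a weight $w$, Hölder of every order $\beta<1$ and with $\log w\in L^1$, which is not $|h|^2$ for any $h\in\mathcal A$. We use a counting argument based on Maurey's empirical method [15].

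For large $j$ put

$$M_j=2^{j^2},\qquad\varepsilon_j=8^j/M_j,\qquad E_j=\frac{2\pi}{M_j}\mathbb Z\cap\Big[2^{-j},\frac32\,2^{-j}\Big].$$

The set $E_j$ has $n\ge c\,2^{-j}M_j$ points. Call $\Gamma\subseteq E_j$ *attainable* if some $h$ with $\|h\|_{\mathcal A}\le r:=j\varepsilon_j^{-1/2}$ satisfies $|h|\ge1$ on $\Gamma$ and $|h|\le1/2$ on $E_j\setminus\Gamma$.

The restriction of such an $h$ to $E_j$ lies in the convex hull of the $4M_j$ functions $2r\,i^le^{ikt}$, where $0\le l<4$ and $0\le k<M_j$. Choose $q=\lceil640r^2\rceil$ of them independently at random, each with mean $h$. Computing the variance shows that some average $g$ of $q$ such functions satisfies

$$\sum_{E_j}|h-g|^2\le4r^2n/q .$$

Then $|h-g|\ge1/4$ at no more than $n/10$ points. So $\Gamma$ differs from $\{|g|>3/4\}$ in at most $n/10$ points. The number of attainable sets is therefore at most

$$(4M_j)^q\sum_{i\le n/10}\binom ni\le(4M_j)^q\,2^{n/2}.$$

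Since $q\log_2(4M_j)=O(j^48^{-j}M_j)=o(n)$, this is less than $2^n$ for all $j\ge j_0$, where $j_0$ is large. For these $j$ choose a set $\Gamma_j\subseteq E_j$ which is not attainable.

Take $\varphi\in C_c^\infty((-1,1))$ with $0\le\varphi\le1$ and $\varphi(0)=1$. Put

$$w(t)=w_0(t)+\sum_{j\ge j_0}\varepsilon_j\sum_{s\in\Gamma_j}\varphi\big(M_j(|t|-s)\big),\qquad|t|\le\pi .$$

All the bumps have disjoint supports. The $j$-th block has $C^{0,\beta}$ norm $O(\varepsilon_jM_j^\beta)$, which is summable in $j$ for every $\beta<1$. Also $w_0\le w\le3/2$.

For large $j$ we have $w\ge\varepsilon_j$ on $\Gamma_j$ and $w=w_0\le\varepsilon_j/4$ on $E_j\setminus\Gamma_j$. If $w=|h|^2$ with $h\in\mathcal A$, then $\varepsilon_j^{-1/2}h$ shows that $\Gamma_j$ is attainable for all large $j$. This is a contradiction. ∎

## 7 Proof of Theorem 1.7

### 7.1 The case $s>2$

Let $\nu=1/(s-1)\in(0,1)$ and fix $c>\cot(\nu\pi/4)$. In the first quadrant put

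$$g(\zeta)=\exp\big(-(1-ic)\zeta^{-\nu}\big).$$

**Lemma 7.1.** *Let $p,q$ be holomorphic in $\Sigma=\{0<|\zeta|<\varepsilon,\ 0<\arg\zeta<\pi/2\}$ and continuous on its closure. If $|pg-q|\le C\exp(-2t^{-\nu})$ for $\zeta=t\in(0,\varepsilon)$, then $p(0)=0$.*

*Proof.* For $\zeta=re^{i\phi}$ we have $\log|1/g|=r^{-\nu}(\cos\nu\phi-c\sin\nu\phi)$. So $1/g\to0$ as $r\to0$ along the rays $\phi=\pi/4$ and $\phi=\pi/2$. Consider

$$(p-q/g)\,\exp\big((1-i\cot(\nu\pi/2))\zeta^{-\nu}\big).$$

The exponential factor has modulus $\exp(r^{-\nu})$ for $\phi=0$ and modulus $1$ for $\phi=\pi/2$. Hence the product is bounded on $\partial\Sigma\setminus\{0\}$. In $\Sigma$ it is $O(\exp(Cr^{-\nu}))$ with $\nu<2$, so it is bounded by the Phragmén–Lindelöf principle. On the ray $\phi=\pi/4$ the exponential factor tends to infinity. Thus $p-q/g\to0$ there, and so $p(0)=0$. ∎

By Cauchy's estimates, $g|_{t>0}$ extended by zero is of class $G^s$. Multiplying by a Gevrey cutoff, we get $g_0\in G^s(\mathbb T)$ with $|g_0|\le1/2$ and $g_0=g$ for small $t>0$. Similarly there is $\Delta\in G^s(\mathbb T)$ which equals $\exp(-4|t|^{-\nu})$ near $0$ and takes values in $(0,1/2]$ elsewhere. Since $\nu<1$, we have $\log\Delta\in L^1$.

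**Proof of (1).** Let

$$b=\sqrt{1-\Delta}\;\frac{1+g_0}{1+\bar g_0},$$

so that $1-|b|^2=\Delta$. Suppose that $b$ arises from $\gamma\in\ell^1(\mathbb Z)$. Split (1.4) into the products over $k<-n$ and $k\ge-n$, with first rows $(a_-,b_-)$ and $(a_+,b_+)$. For large $n$ we have $|a_-|\ge1/2$ on $\mathbb T$. Expanding the products shows that $p=z^n\bar a_-$ and $q=z^nb_+$ lie in $\mathcal A^+$.

Solving for the second product gives $b_+=\bar a_-b-b_-\bar a$. Hence $|pb-q|\le|a|=\sqrt\Delta$. It follows that, for small $t>0$,

$$\big|pg-\big(q(1+\bar g)-p\big)\big|\le C\exp(-2t^{-\nu}).$$

The function $\bar g(t)$ extends to $\exp(-(1+ic)\zeta^{-\nu})$, which is holomorphic in $\Sigma$ and continuous on its closure. By Lemma 7.1, $p$ vanishes at $t=0$. This contradicts $|p|\ge1/2$. ∎

**Proof of (2).** Let

$$S=\begin{pmatrix}1&g_0\\ \bar g_0&|g_0|^2+\Delta\end{pmatrix},\qquad\text{so that}\quad\det S=\Delta .$$

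If $S=F^*F$, the columns of $F$ satisfy $|F_1|=1$ and $|F_2-g_0F_1|^2=\Delta$ on $\mathbb T$. If the entries of $F$ lie in the disc algebra, Lemma 7.1 applies to each row. So $F_1$ vanishes at $t=0$, a contradiction. ∎

### 7.2 The case $1<s\le2$

By Dyn'kin's theorem [9], $S$ has a periodic $C^1$ extension $\tilde S$ to the plane with

$$|\bar\partial\tilde S(t+iy)|\le C\exp\big(-c|y|^{-1/(s-1)}\big).$$

For $0<\varepsilon\le1$, the Wiener–Masani theorem [20] gives $S+\varepsilon I=F_\varepsilon^*F_\varepsilon$ with $F_\varepsilon$ and $F_\varepsilon^{-1}$ in $H^\infty$. The $F_\varepsilon$ are uniformly bounded, and

$$\log|\det F_\varepsilon(t+iy)|^2\ge(P_y*\log\det S)(t)\ge-o(1/y)\qquad\text{as }y\to0,$$

uniformly in $t$, because $\log\det S$ is integrable. By Cramer's rule, $|F_\varepsilon^{-1}(t+iy)|\le C\exp(o(1/y))$ uniformly in $t$ and $\varepsilon$.

In the strip $-1<\operatorname{Im}\zeta<0$ consider

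$$\Phi(\zeta)=\big(F_\varepsilon(\bar\zeta)^*\big)^{-1}\big(\tilde S(\zeta)+\varepsilon I\big).$$

For each $\varepsilon$ this function is bounded and has boundary values $F_\varepsilon$ on $\mathbb R$. Since $1/(s-1)\ge1$, we have $|\bar\partial\Phi(t-iy)|\le C\exp(-c'y^{-1/(s-1)})$. Green's formula for $\Phi e^{-in\zeta}$ yields

$$|\widehat F_\varepsilon(n)|\le Ce^{-n}+C\int_0^1\exp\big(-ny-c'y^{-1/(s-1)}\big)\,dy\le C\exp\big(-c''n^{1/s}\big),\qquad n\ge0,$$

with constants independent of $\varepsilon$. Along a sequence $\varepsilon\to0$, the $F_\varepsilon$ therefore converge uniformly to a matrix $F$ over the disc algebra with the same coefficient bounds. Then $F\in G^s(\mathbb T)$ and $F^*F=S$. ∎

## References

[1] M. Alexis, L. Lin, G. Mnatsakanyan, C. Thiele, J. Wang, Infinite quantum signal processing for arbitrary Szegő functions, *Comm. Pure Appl. Math.* **79** (2026), 123–174, arXiv:2407.05634.

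[2] M. Alexis, G. Mnatsakanyan, K. Oganesyan, Quantitative possibilities for Baxter's theorem in nonlinear Fourier analysis, arXiv:2610.01711.

[3] M. Alexis, G. Mnatsakanyan, C. Thiele, Quantum signal processing and nonlinear Fourier analysis, *Rev. Mat. Complut.* **37** (2024), 655–694.

[4] G. Baxter, A convergence equivalence related to polynomials orthogonal on the unit circle, *Trans. Amer. Math. Soc.* **99** (1961), 471–487.

[5] J.-M. Bony, Sommes de carrés de fonctions dérivables, *Bull. Soc. Math. France* **133** (2005), 619–639.

[6] A. Carbery, M. Christ, J. Wright, Multidimensional van der Corput and sublevel set estimates, *J. Amer. Math. Soc.* **12** (1999), 981–1015.

[7] Y. Dong, L. Lin, H. Ni, J. Wang, Infinite quantum signal processing, *Quantum* **8** (2024), 1558.

[8] K.M. Dyakonov, Besov spaces and outer functions, *Michigan Math. J.* **45** (1998), 143–157.

[9] E.M. Dyn'kin, The pseudoanalytic extension, *J. Anal. Math.* **60** (1993), 45–70.

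[10] V.P. Havin, F.A. Shamoyan, Analytic functions with a Lipschitzian modulus of the boundary values, *Zap. Nauchn. Sem. LOMI* **19** (1970), 237–239.

[11] L. Lin, Mathematical and numerical analysis of quantum signal processing, contribution to ICM 2026, arXiv:2510.00443.

[12] G.H. Low, I.L. Chuang, Optimal Hamiltonian simulation by quantum signal processing, *Phys. Rev. Lett.* **118** (2017), 010501.

[13] G. Mnatsakanyan, $\ell^1$ mapping properties, smoothness and decay for $SU(2)$-valued nonlinear Fourier transform, arXiv:2603.02021.

[14] A. Parusiński, A. Rainer, Sobolev lifting over invariants, *SIGMA* **17** (2021), 037, arXiv:2003.01967.

[15] G. Pisier, Remarques sur un résultat non publié de B. Maurey, *Séminaire d'Analyse Fonctionnelle 1980–1981*, École Polytechnique, Exposé V.

[16] N.A. Shirokov, *Analytic functions smooth up to the boundary*, Lecture Notes in Math. 1312, Springer, 1988.

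[17] N.A. Shirokov, Outer functions from the analytic O.V. Besov classes, *J. Math. Sci.* **85** (1997), 1867–1897.

[18] E.M. Stein, *Harmonic analysis*, Princeton University Press, 1993.

[19] Y.-J. Tsai, *$SU(2)$ non-linear Fourier transform*, Ph.D. thesis, UCLA, 2005.

[20] N. Wiener, P. Masani, The prediction theory of multivariate stochastic processes. I, *Acta Math.* **98** (1957), 111–150.
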